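\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Free products of automaton semigroups:\\ a short proof and a closure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Brough and Cain on free products of automaton semigroups, which covers all free products of two finite semigroups. The construction adds eight symbols to the union of the two original alphabets, and faithfulness follows by repeatedly halving a list. In a separate argument we treat the case where one factor has no idempotent. Together, the two results show that the class of automaton semigroups is closed under free products.

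\medskip
\noindent\textit{Keywords:} automaton semigroup, free product, wreath recursion.

\noindent\textit{MSC:} 20M35, 68Q70.
\end{abstract}

\section{Introduction}

An automaton semigroup is generated by the transformations of strings that are defined by the states of a finite Mealy automaton. These semigroups generalise automaton groups, for which see \cite{nekrashevych}. Cain \cite{cain} investigated which semigroup constructions preserve the class, and free products have turned out to be a difficult case. Every state of an automaton must represent an element of the semigroup, so one cannot add auxiliary states, even an identity.

Brough and Cain first proved that the free product $S\star T$ of automaton semigroups is an automaton semigroup when both factors have left identities \cite[Theorem~2]{bc1}. Their main result on free products \cite[Theorem~4]{bc2} has a weaker hypothesis, which holds when both factors contain idempotents and when both are homogeneous. Welker \cite{welker} showed that it is enough to have homomorphisms $S\to T$ and $T\to S$ taking states to states. Brough, W\"achter and Welker \cite{bww} then showed that one homomorphism, in either direction, suffices. They record closure under arbitrary free products as an open problem.

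All these constructions read the blocks of an element of $S\star T$ from left to right, using marked symbols to keep track of progress. If the factors have alphabets $A$ and $B$, the automaton of \cite{bc2} has $8|A||B|$ `dominoes' as well as `gates', and that of \cite{bww} has $3|A|+4|B|+3$ symbols.

We prove the theorem of Brough and Cain (Theorem~\ref{thm:bc}), in Welker's stronger form (Theorem~\ref{thm:homs}), without marking any symbol of $A$ or $B$. Strings over $A$ then detect only the product of all the blocks from $S$. This is enough, because four new symbols let us discard either the odd-numbered or the even-numbered blocks from $S$, and doing so repeatedly isolates any one of them. Four more symbols do the same for $T$. The idea of disposing of a block by sending it into the other factor comes from the papers just cited; the new ingredient is to do this to every second block. We also use the standard language of wreath recursions, so that the relations need only be checked on single symbols.

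That proof is complete at the end of Section~\ref{sec:free}. Section~\ref{sec:closure} gives a further construction, which applies when one factor has no idempotent (Theorem~\ref{thm:noidpt}). Closure under free products follows (Theorem~\ref{thm:closure}); as far as we know, this is new.

\section{Preliminaries}

An \emph{automaton} is a triple $\A=(Q,C,\delta)$, with $Q$ and $C$ finite non-empty sets of \emph{states} and \emph{symbols}, and $\delta$ a map from $Q\times C$ to itself. In particular, our automata are complete. Write $(q,c)\delta=(q|_c,\,c\cdot q)$. Each state $q$ acts on $C^*$ by fixing the empty string and by the rule
\begin{equation}\label{eq:action}
(c\gamma)\cdot q=(c\cdot q)(\gamma\cdot q|_c)\qquad(c\in C,\ \gamma\in C^*).
\end{equation}
These transformations generate a semigroup $\Sigma(\A)$, and any semigroup isomorphic to one of this form is an \emph{automaton semigroup}. We identify states with the transformations they define.

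A \emph{wreath recursion} of a semigroup $U$ over $C$ assigns to each $u\in U$ and $c\in C$ a symbol $c\cdot u\in C$ and a \emph{section} $u|_c\in U$, in such a way that
\begin{equation}\label{eq:rec}
c\cdot(uv)=(c\cdot u)\cdot v,\qquad (uv)|_c=u|_c\;v|_{c\cdot u}.
\end{equation}
Let $\Tr_C$ be the full transformation semigroup on $C$, and let $\tau_u\in\Tr_C$ be the map $c\mapsto c\cdot u$. Then \eqref{eq:rec} says precisely that $u\mapsto((u|_c)_{c\in C},\tau_u)$ is a homomorphism from $U$ to the wreath product $U^C\rtimes\Tr_C$. Sections at strings are defined by iteration: $u|_{c\gamma}=(u|_c)|_\gamma$.

Given a wreath recursion, rule \eqref{eq:action} makes sense for all $q\in U$. It defines an action of $U$ on $C^*$, by \eqref{eq:rec} and induction on length. Write $u\sim v$ if $u$ and $v$ act in the same way. By \eqref{eq:action},
\begin{equation}\label{eq:sim}
u\sim v\quad\Longrightarrow\quad c\cdot u=c\cdot v\ \text{ and }\ u|_c\sim v|_c\quad\text{for all }c\in C.
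\end{equation}
If the action is faithful and $U$ has a finite generating set closed under sections, then $U$ is an automaton semigroup, with that set as its states.

Conversely, $\Sigma(\A)$ has a wreath recursion determined by \eqref{eq:action}. By \eqref{eq:rec}, the products of at most $m$ states form a set closed under sections. Hence we can enlarge the state set to include any given element of $\Sigma(\A)$.

\section{Free products}\label{sec:free}

Each element of the semigroup free product $S\star T$ is uniquely a non-empty product of elements taken alternately from $S$ and $T$. We call these its \emph{$S$-blocks} and \emph{$T$-blocks}. Any two homomorphisms from $S$ and $T$ into a common semigroup extend to $S\star T$. Taking that semigroup to be $(S\star T)^C\rtimes\Tr_C$ gives the following.

\begin{lemma}\label{lem:extend}
Let $c\cdot q\in C$ and $q|_c\in S\star T$ be given for all $q\in S\cup T$ and $c\in C$. If \eqref{eq:rec} holds whenever $u$ and $v$ lie in the same factor, then these data extend to a wreath recursion of $S\star T$.\qed
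\end{lemma}

From now on, $S$ and $T$ are generated by automata $(P,A,\delta_1)$ and $(Q,B,\delta_2)$ respectively, with $A$ and $B$ disjoint.

\begin{theorem}[{Brough and Cain \cite[Theorem~4]{bc2}}]\label{thm:bc}
Suppose there are $e\in S$ and $f\in T$ such that $e^{|u|}=e^{|u'|}$ and $f^{|u|}=f^{|u'|}$ whenever the words $u,u'\in P^+$ are equal in $S$ or the words $u,u'\in Q^+$ are equal in $T$. Then $S\star T$ is an automaton semigroup.
\end{theorem}

The hypothesis holds if $e$ and $f$ are idempotents. So the theorem applies to any two finite semigroups: a finite semigroup $S$ contains an idempotent, and it is an automaton semigroup through its symbol-by-symbol action on strings over $S^1$. We shall deduce Theorem~\ref{thm:bc} from the next statement.

\begin{theorem}[{Welker \cite{welker}}]\label{thm:homs}
Suppose there are homomorphisms $\phi\colon S\to T$ and $\psi\colon T\to S$ with $P\phi\subseteq Q$ and $Q\psi\subseteq P$. Then $S\star T$ is an automaton semigroup.
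\end{theorem}

\begin{proof}
Form $C$ by adding new symbols $0,1,2,3,0',1',2',3'$ to $A\cup B$. The following tables give $(q|_c,\,c\cdot q)$ in row $c$ and column $q$, where $s\in S$, $t\in T$, $a\in A$ and $b\in B$. The second table is the first with the factors exchanged.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
\hline
 & s & t\\ \hline
a & (s|_a,\,a\cdot s) & (t,a)\\
0 & (s,1) & (t,0)\\
1 & (s,1) & (t,2)\\
2 & (s\phi,3) & (t,2)\\
3 & (s\phi,3) & (t,0)\\ \hline
\end{array}
\qquad\quad
\begin{array}{|c|c|c|}
\hline
 & t & s\\ \hline
b & (t|_b,\,b\cdot t) & (s,b)\\
0' & (t,1') & (s,0')\\
1' & (t,1') & (s,2')\\
2' & (t\psi,3') & (s,2')\\
3' & (t\psi,3') & (s,0')\\ \hline
\end{array}
\]

We check \eqref{eq:rec} within each factor, for the first table. On $A$, the semigroup $S$ has its original recursion. On each of $\{0,1\}$ and $\{2,3\}$, it acts by a single constant map and its sections are given by a single homomorphism. All elements of $T$ act by the same idempotent map and are their own sections. Thus \eqref{eq:rec} holds, and Lemma~\ref{lem:extend} gives a wreath recursion of $S\star T$. The generating set $P\cup Q$ is closed under sections, so only faithfulness remains.

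For $w\in S\star T$, let $L(w)=(s_1,\ldots,s_k)$ be the list of its $S$-blocks in order, which may be empty. Apply the blocks of $w$ in turn to the symbol $0$. An initial $T$-block fixes it, and every other block adds $1$ modulo $4$. So the $S$-blocks receive the symbols $0,2,0,2,\ldots$, and $w|_0$ is obtained from $w$ by replacing $s_2,s_4,\ldots$ with their images in $T$. For example,
\[
(s_1t_1s_2t_2s_3t_3)|_0=s_1\,\bigl(t_1(s_2\phi)t_2\bigr)\,s_3\,t_3 .
\]
Starting from the symbol $2$ replaces $s_1,s_3,\ldots$ instead. The surviving $S$-blocks are still separated by elements of $T$, and so
\begin{equation}\label{eq:halve}
L(w|_0)=(s_1,s_3,s_5,\ldots),\qquad L(w|_2)=(s_2,s_4,s_6,\ldots).
\end{equation}

We show that $u\sim v$ implies $L(u)=L(v)$, by induction on the length $k$ of the longer list. Suppose $k\leq1$. A list $L(w)$ is empty exactly when $0\cdot w=0$, so either both lists are empty, or $L(u)=(s)$ and $L(v)=(s')$. In the second case $u$ and $v$ act on $A^*$ as $s$ and $s'$ do, since $T$ fixes $A^*$ pointwise. Hence $s=s'$. Now suppose $k\geq2$. By \eqref{eq:sim} we have $u|_0\sim v|_0$ and $u|_2\sim v|_2$, and the lists of these four elements have length at most $\lceil k/2\rceil<k$. By induction and \eqref{eq:halve}, $L(u)$ and $L(v)$ have the same sublist of odd-numbered entries and the same sublist of even-numbered entries. So they are equal.

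By symmetry, $u\sim v$ also implies that $u$ and $v$ have the same list of $T$-blocks. Finally, $0\cdot w$ is odd exactly when $w$ ends in an $S$-block, so the last blocks of $u$ and $v$ lie in the same factor. As blocks alternate, $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bc}]
Suppose first that, in both factors, equal words in the states always have equal length. Choose $p\in P$ and $q\in Q$. Then $u\phi=q^{|u|}$ for $u\in P^+$ and $v\psi=p^{|v|}$ for $v\in Q^+$ define homomorphisms to which Theorem~\ref{thm:homs} applies.

Otherwise $e^m=e^n$ and $f^m=f^n$ for some $m\neq n$, so $e$ and $f$ each have an idempotent power. Enlarge $P$ and $Q$ to contain these idempotents, and apply Theorem~\ref{thm:homs} to the constant maps onto them.
\end{proof}

\section{Factors without idempotents}\label{sec:closure}

Without homomorphisms between the factors, we cannot discard blocks as above. However, if $S$ has no idempotent, then each $S$-block can store information: by taking sections, we can make it act on $A$ in at least two ways.

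\begin{lemma}\label{lem:two}
If $S$ has no idempotent and $s\in S$, then the sections $s|_\alpha$, for $\alpha\in A^*$, do not all induce the same transformation of $A$.
\end{lemma}

\begin{proof}
If they all induce $\tau$, then $s$ acts on a string by applying $\tau$ to every symbol. Some power $\tau^m$ is idempotent, and then so is $s^m$.
\end{proof}

We use this freedom to store the address of a block in the blocks that precede it. The induction that writes an address resembles the classical solution of the Chinese rings puzzle, where one moves a ring by first arranging all the earlier ones.

\begin{theorem}\label{thm:noidpt}
If $S$ has no idempotent, then $S\star T$ is an automaton semigroup.
\end{theorem}

\begin{proof}
No element of $S$ acts as the identity on $A^*$. We may assume the same of $T$ on $B^*$: as in \cite{bww}, add a new symbol that is read in the same way as some fixed $b\in B$ and is never output. This does not change the semigroup. Let $X=A\cup B$. Rows $a$ and $b$ of the tables in Section~\ref{sec:free} do not involve $\phi$ or $\psi$, and they define a wreath recursion of $S\star T$ over $X$.

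Cut each element of $S\star T$ after every $S$-block, and call the pieces \emph{segments}. Number them from $0$, continuing the sequence with empty segments. Segment $j$ has the form $t_js_j$, where $t_j$ is a $T$-block or empty and $s_j$ is an $S$-block or empty. It acts as $s_j$ on $A^*$ and as $t_j$ on $B^*$, so \emph{a segment is determined by its action on $X^*$}.

\medskip
\noindent\emph{The automaton.}
Let $n=|\Tr_A|$ and fix any bijection $\nu\colon\Tr_A\to\Z_n$. Let $M$ be $\Tr_A$ with a new identity $\iota$ adjoined, and let $Z=\Z_n\cup\{\infty\}$. For $z\in Z$ put $z*\iota=z$, and for $g\in\Tr_A$ put
\[
z*g=\begin{cases}\infty&\text{if }z\in\{0,\infty\},\\ z+g\nu&\text{otherwise.}\end{cases}
\]
Take $C=Z\times M\times X$. For $c=(z,g,x)\in C$, $s\in S$ and $t\in T$, with $\tau_s\in\Tr_A$ the transformation induced by $s$, define
\begin{align*}
(s|_c,\,c\cdot s)&=\begin{cases}
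\bigl(s|_x,\ (z,g\tau_s,x\cdot s)\bigr)&\text{if }z=0,\\
\bigl(s,\ (z,g\tau_s,x)\bigr)&\text{otherwise;}
\end{cases}\\
(t|_c,\,c\cdot t)&=\begin{cases}
\bigl(t|_x,\ (z*g,\iota,x\cdot t)\bigr)&\text{if }z*g=0,\\
\bigl(t,\ (z*g,\iota,x)\bigr)&\text{otherwise.}
\end{cases}
\end{align*}
On the first two components, $S$ acts by right multiplication in $M$ and $T$ acts by a single idempotent map. Moreover $S$ preserves $z$ and $T$ preserves $z*g$, so all terms of a product within one factor fall under the same case. Thus \eqref{eq:rec} holds within each factor, and Lemma~\ref{lem:extend} applies. The set $P\cup Q$ is closed under sections. We must show that the action on $C^*$ is faithful; below, $\sim$ refers to this action.

\medskip
\noindent\emph{Using an address.}
For $i>0$, an \emph{$i$-prefix} is an element $p$ that has exactly $i$ $S$-blocks $s_0,\ldots,s_{i-1}$ and ends with $s_{i-1}$. The only $0$-prefix is the empty product. When we write $pw$ with $p$ an $i$-prefix and $i>0$, it is understood that $w$ is empty or begins with a $T$-block. So $p$ consists of the first $i$ segments of $pw$. Say that $p$ \emph{leads to} $z\in\Z_n$ if
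\[
(\cdots(z_0*\tau_{s_0})*\cdots)*\tau_{s_{i-1}}=z\qquad\text{for some }z_0\in\Z_n.
\]

Suppose the $i$-prefix $p$ leads to $0$, starting from $z_0$, and let $w=pyw'$, where $y$ is segment $i$ of $w$. For $\xi\in X^*$, obtain $\hat\xi\in C^*$ by replacing each symbol $x$ with $(z_0,\iota,x)$. Then
\begin{equation}\label{eq:address}
w|_{\hat\xi}=p\,(y|_\xi)\,w',\quad\text{and the third components of $\hat\xi\cdot w$ spell $\xi\cdot y$.}
\end{equation}
Indeed, apply the blocks of $w$ in turn to $(z_0,\iota,x)$. The quantity that is compared with $0$ in the definition equals $z_j$ throughout segment $j$, where $z_{j+1}=z_j*\tau_{s_j}$. We have $z_i=0$. In this sequence $0$ can be followed only by $\infty$, so no other $z_j$ is $0$. Hence only $y$ acts on $x$, and only $y$ is replaced by its section. This proves \eqref{eq:address} for one symbol. Since $y|_x$ is again segment $i$ of $p(y|_x)w'$, the general case follows by iteration.

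\medskip
\noindent\emph{Writing an address.}
We claim that \emph{if $p$ is an $i$-prefix with $pu\sim pv$, and $z\in\Z_n$, then there is an $i$-prefix $p'$ leading to $z$ with $p'u\sim p'v$.}

We use induction on $i$. The $0$-prefix leads to every $z$. For $i>0$, write $p=rts$, where $r$ is an $(i-1)$-prefix and $ts$ is a segment. By induction we may replace $r$ so that it leads to $0$, keeping $rtsu\sim rtsv$. By Lemma~\ref{lem:two} there is $\alpha\in A^*$ such that $s'=s|_\alpha$ satisfies $\tau_{s'}\nu\neq z$. Since $(ts)|_\alpha=ts'$, taking sections at $\hat\alpha$ and using \eqref{eq:sim} and \eqref{eq:address} gives
\[
rts'u\sim rts'v.
\]
By induction again, we may replace $r$ here by an $(i-1)$-prefix $r'$ leading to $z-\tau_{s'}\nu$. This residue is non-zero, so $p'=r'ts'$ leads to $z$. The claim is proved.

\medskip
\noindent\emph{Faithfulness.}
Suppose two distinct elements act in the same way on $C^*$, and let $i$ be the first index at which their segments differ. One of them has a non-empty segment $i$, so their common first $i$ segments form an $i$-prefix $p$. Write the elements as $pu$ and $pv$. By the claim we may assume that $p$ leads to $0$, without changing $u$ or $v$. By \eqref{eq:address}, the two segments numbered $i$ then have the same action on $X^*$. So they are equal, a contradiction.
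\end{proof}

\begin{theorem}\label{thm:closure}
The free product of any two automaton semigroups is an automaton semigroup.
\end{theorem}

\begin{proof}
If both contain an idempotent, apply Theorem~\ref{thm:bc}. Otherwise apply Theorem~\ref{thm:noidpt}, exchanging the factors if necessary.
\end{proof}

Both constructions use the fact that any element of $T$ keeps its neighbouring $S$-blocks apart. This fails in a monoid free product, where the two identities are identified, so our arguments leave the following unanswered.

\begin{question}
Is the monoid free product of two automaton monoids always an automaton monoid?
\end{question}

\end{document}
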